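\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Correctors, Terminal Defects, and Variance Extremality\\for Markovian Coupon Collectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the complete graph has the least variable cover time among expanding Markov chains. Consider a stationary reversible chain on $n$ states with spectral gap at least $(\log n)^{-1/4}$. If $n$ exceeds an absolute constant, the variance of its cover time is at least $(n-1)^2H^{(2)}_{n-1}-(n-1)H_{n-1}$, with equality only for simple random walk on the complete graph. Nothing is assumed about the stationary law, the holding probabilities, or the sparsity of the chain. We also bound the variance excess from below by the excess of the mean hitting times, with the optimal constant $\pi^2/3$.

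This carries variance extremality for the coupon collector from independent draws to Markov-dependent draws. The proof rests on an exact identity comparing the cover time with a maximum of independent exponential clocks. Its error terms vanish to second order at the complete graph.
\end{abstract}

\section{Introduction}

Let $P$ be an irreducible reversible transition matrix on a set $V$ of $n$ states, with stationary law $\pi$. Start the chain from $\pi$, and let $T$ be the number of steps needed to visit every state. If all rows of $P$ equal $\pi$, then $T+1$ is the coupon collector's time. For such independent draws, Doumas and Papanicolaou~\cite{DP} conjectured that equal probabilities minimize the variance. Yu proved this for one complete set in 2017 (see~\cite{Long}), and Long~\cite{Long} proved it for any number of sets. Long also asked for versions in structured models without an independent Gamma representation.

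Cover times of Markov chains are the basic such model. Put $N=n-1$. The natural candidate is the walk on the complete graph, $P_*(x,y)=1/N$ for $x\ne y$, whose cover time has variance
\[
 \sigma_n^2=N^2H_N^{(2)}-NH_N,\qquad H_N=\sum_{k\le N}k^{-1},\quad H_N^{(2)}=\sum_{k\le N}k^{-2}.
\]
Aldous and Fill~\cite[Chapter~6]{AF} asked whether $P_*$ minimizes the \emph{mean} of $T$, and Feige~\cite{Feige} proved the asymptotic version for graphs. Cover-time asymptotics and Gumbel laws are known for many families~\cite{CF,Belius,BHT}, and Chiclana~\cite{Chiclana} gives lower bounds for the variance of hitting times. We know of no earlier exact extremal theorem for the variance of the cover time of a dependent chain.

Two features make the question delicate. The variance, unlike the mean, is not monotone in the target set, so inconvenient states cannot simply be discarded. Also, $\Var T-\sigma_n^2$ can be arbitrarily small, so a Poisson approximation with an error depending only on $n$ cannot decide its sign. Our approximation has an error proportional to the quantity being estimated.

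\subsection{Summary of results}

Let $h_v$ be the mean hitting time of $v$ from $\pi$. The spectral gap is one minus the second largest eigenvalue of $P$. To avoid a clash of notation, we write $\zeta(2)$ for $\sum_kk^{-2}$.

\begin{theorem}[Markovian variance extremality]\label{thm:main}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$ and $P$ is reversible with spectral gap at least $(\log n)^{-1/4}$, then
\[
 \Var T\ge\sigma_n^2,
\]
with equality if and only if $P=P_*$. More precisely,
\begin{equation}\label{eq:main}
 \Var T-\sigma_n^2\ge\bigl(2\zeta(2)-o(1)\bigr)
 \min\Bigl\{\sum_vh_v-N^2,\ n^2e^{-\sqrt{\log n}}\Bigr\},
\end{equation}
where $o(1)$ depends only on $n$. The quantity $\sum_vh_v-N^2$ is positive unless $P=P_*$. The constant $2\zeta(2)$ cannot be increased.
\end{theorem}

The hypothesis holds for every independent sampler and, for large $n$, for every family of expander graphs, whether sparse or dense, regular or not. It also holds for an \emph{arbitrary} reversible chain that is resampled from its stationary law with probability $(\log n)^{-1/4}$ at each step.

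The theorem falls short of a full analogue of~\cite{Long} in three ways: it concerns one complete set, it requires $n$ to be large, and it assumes a spectral gap. We expect the gap assumption to be unnecessary, but we do not prove this.

\subsection{Reusable modules}

The first two ingredients below are exact and hold for every finite reversible chain.
\begin{itemize}[leftmargin=*]
\item The \emph{corrected terminal-defect identity} (Proposition~\ref{prop:identity}) writes the law of the cover time as the law of a maximum of independent clocks plus terms involving at most four marked states. It combines Duhamel's formula at both ends of the path with correctors given by Poisson equations.
\item The \emph{last-state inequality} (Proposition~\ref{prop:last}) extracts an independent exponential summand from the cover time. It uses the determinant telescoping familiar from loop-erased walk~\cite{Wilson}.
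\item The \emph{relative defect estimate} (Proposition~\ref{prop:relative}) shows that, under the gap assumption, the error in the identity is negligible compared with the variance excess of the independent clocks.
\end{itemize}

\section{Poissonization and exact identities}

\subsection{Hitting times}

Put $L=I-P$, and let $(X_t)$ be the stationary continuous-time chain with generator $-L$. For $J\subseteq V$, let $\tau_J$ be the hitting time of $J$ and $h_J=\E\tau_J$. Let $C_U=\max_{v\in U}\tau_v$ and $C=C_V$. Since $C$ is a sum of $T$ independent standard exponentials,
\begin{equation}\label{eq:poisson}
 \E T=\E C,\qquad \Var T=\Var C-\E C.
\end{equation}

Inner products and norms refer to $L^2(\pi)$ unless marked otherwise. Let $L_J$ be the restriction of $L$ to functions on $V\setminus J$, and let $\theta_J$ be its least eigenvalue. Fix a lower bound $\gamma\in(0,1]$ for the gap. On mean-zero functions the spectrum of $L$ then lies in $[\gamma,2]$.

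For a signed measure $\nu$, put $f_\nu=\nu/\pi-\nu(V)$, and define $Z(\nu,\nu')=\langle f_\nu,L^{-1}f_{\nu'}\rangle$. States are identified with point masses. The standard formulas~\cite[Chapters~2--3]{AF} are
\[
 h_v=Z(v,v),\qquad \E_x\tau_v=Z(v,v)-Z(x,v).
\]
Since $Z(\nu,\cdot)=L^{-1}f_\nu$, we also have
\begin{equation}\label{eq:Zrow}
 \sum_w\pi_wZ(\nu,w)^2\le Z(\nu,\nu)/\gamma.
\end{equation}
The next lemma is classical; part (c) is due to Aldous and Brown~\cite{AB}.

\begin{lemma}\label{lem:hit}
Let $\emptyset\ne J\subsetneq V$ and $u\ne v$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $h_J$ is the minimum of $Z(\nu,\nu)$ over probability measures $\nu$ on $J$, and $h_J\ge\frac12(1/\pi(J)-1)$.
\item $h_v\le(1-\pi_v)/(\gamma\pi_v)$, and $h_u+h_v-2Z(u,v)\ge\frac\gamma2(h_u+h_v)$.
\item $h_J\le1/\theta_J\le h_J+1/\gamma$, and
$(1-\theta_J/\gamma)e^{-\theta_Jt}\le\Pbb(\tau_J>t)\le e^{-\theta_Jt}$.
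\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_J$ be the law of $X_{\tau_J}$. The strong Markov property gives $Z(\nu_J,y)=h_J$ for every $y\in J$. As $Z$ is positive semidefinite, $\nu_J$ is a minimizer in (a). The other inequalities in (a) and (b) follow from $\|f_\nu\|^2/2\le Z(\nu,\nu)\le\|f_\nu\|^2/\gamma$.

For (c), let $f$ be a unit eigenfunction for $\theta_J$, extended by zero to $J$. The Poincar\'e inequality gives $\langle f,1\rangle^2\ge1-\theta_J/\gamma$. Cauchy--Schwarz gives $\langle f,1\rangle^2=\langle f,f_{\nu_J}\rangle^2\le\theta_Jh_J$. These two bounds and the formula $\Pbb(\tau_J>t)=\langle1,e^{-tL_J}1\rangle$ imply all the claims.
\end{proof}

\subsection{Rates and correctors}

Define
\[
 r_v=\frac{1-\pi_v}{h_v},\qquad
 \rho_v=Nr_v-1,\qquad
 \ell_v=\pi_v-r_v(1-\pi_v),
\]
and write $r_J=\sum_{v\in J}r_v$. By Lemma~\ref{lem:hit}(b), $r_v\ge\gamma\pi_v$. The corrector $\psi_v$ is given by $\psi_v(v)=0$ and
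\[
 \psi_v(x)=1-r_v\E_x\tau_v=\pi_v+r_vZ(x,v)\qquad(x\ne v).
\]
For $x\ne v$, put $\xi_v(x)=P(x,v)-r_v$. Then $\langle1,\psi_v\rangle=0$, and $L\psi_v=\xi_v$ away from $v$. Both $\psi_v$ and $\xi_v$ vanish for $P_*$.

\begin{lemma}\label{lem:corrector}
We have
\begin{equation}\label{eq:energy}
 0\le\sum_{x\ne v}\pi_x\xi_v(x)\le\ell_v,\qquad
 \|\psi_v\|^2\le\frac{\ell_v}{\gamma},\qquad
 \sum_{x\ne v}\pi_x\xi_v(x)^2\le2\ell_v.
\end{equation}
Moreover $\sum_vh_v=N^2(1+d)$, where
\begin{equation}\label{eq:d}
 d=\sum_v\ell_v+\frac1N\sum_v(1-\pi_v)\frac{\rho_v^2}{1+\rho_v}.
\end{equation}
We have $d>0$ unless $P=P_*$. If $n\ge5$ and some $\pi_v>1/2$, then $d\ge1/2$.
\end{lemma}

\begin{proof}
Reversibility and Kac's return-time formula give
\[
 \langle\psi_v,L\psi_v\rangle=\pi_v(P\psi_v)(v)
 =\ell_v-\pi_vP(v,v)=\sum_{x\ne v}\pi_x\xi_v(x).
\]
The spectral bounds for $L$ now yield \eqref{eq:energy}.

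To obtain \eqref{eq:d}, write $h_v=N(1-\pi_v)\bigl(1-\rho_v+\rho_v^2/(1+\rho_v)\bigr)$ and use $\sum_v(1-\pi_v)\rho_v=-N\sum_v\ell_v$. If $d=0$, then all $\rho_v$ and $\xi_v$ vanish, so $P=P_*$.

Finally, $\ell_u\ge0$ means that $h_u\ge(1-\pi_u)^2/\pi_u$. If $\pi_v>1/2$, it follows that $\sum_{u\ne v}h_u\ge\sum_{u\ne v}(1/\pi_u-2)\ge2N^2-2N$.
\end{proof}

\subsection{The corrected terminal-defect identity}

Let $(E_v)$ be independent standard exponentials, independent of $X_0$. Set
\[
 M_U=\max_{v\in U\setminus\{X_0\}}E_v/r_v,\qquad M=M_V.
\]
For states $u,v$, possibly equal, define
\[
 \eta_{vu}(x)=P(x,u)\psi_v(u)-r_u\psi_v(x).
\]
Fix $U\subseteq V$ and $t\ge0$. Let $A_s=\{v\in U:\tau_v>s\}$ be the set of defects at time $s$. Suppose that each of $f,g$ is one of the functions $1$, $\psi_v$, $\eta_{vu}$, and let $J$ be the set of states appearing as their subscripts. For $0\le s\le t$, put
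\begin{equation}\label{eq:bracket}
 [f,g]_s=(-1)^{|J|}e^{-r_J(t-s)}\,
 \E\Bigl[f(X_0)g(X_s)\one_{\{J\subseteq A_s\}}
 \prod_{w\in A_s\setminus J}\bigl(1-e^{-r_w(t-s)}\bigr)\Bigr].
\end{equation}

\begin{proposition}[Corrected terminal-defect identity]\label{prop:identity}
We have $\Pbb(C_U\le t)-\Pbb(M_U\le t)=S+R$, where, with all indices ranging over $U$,
\begin{align*}
 S&=t\sum_{v,u}[1,\eta_{vu}]_0,\\
 R&=\sum_{v,v'}\bigl([\psi_v,\psi_{v'}]_t-[\psi_v,\psi_{v'}]_0\bigr)
 +\sum_{v,v',u'}\Bigl(2\int_0^t[\psi_v,\eta_{v'u'}]_s\,ds-t[\psi_v,\eta_{v'u'}]_0\Bigr)\\
 &\qquad+\sum_{v,u,v',u'}\int_0^t(t-s)[\eta_{vu},\eta_{v'u'}]_s\,ds.
\end{align*}
\end{proposition}

\begin{proof}
Fix $D\subseteq U$ and work in $L^2(V\setminus D,\pi)$. Put
\[
 K=L_D-r_D,\qquad \psi=\sum_{v\in D}\psi_v,\qquad \eta=\sum_{u,v\in D}\eta_{vu}.
\]
For $v\in D$ we have $L_D\psi_v=\xi_v+\sum_{u\in D}P(\cdot,u)\psi_v(u)$. Hence $K\psi=\sum_{v\in D}\xi_v+\eta$, while $K1=\sum_{v\in D}\xi_v$. It follows that $K(1-\psi)=-\eta$, and so
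\[
 e^{-tK}(1-\psi)=1-\psi+\int_0^te^{-sK}\eta\,ds.
\]
Write $1=(1-\psi)+\psi$ in both arguments of $\langle1,e^{-tK}1\rangle$. Since $K$ is self-adjoint, the last display can be used on either side. We obtain
\begin{align*}
 e^{r_Dt}\,\Pbb(\tau_D>t)
 &=1-\pi(D)+t\langle1,\eta\rangle+\langle\psi,e^{-tK}\psi\rangle-\|\psi\|^2-t\langle\psi,\eta\rangle\\
 &\qquad+2\int_0^t\langle\psi,e^{-sK}\eta\rangle\,ds
 +\int_0^t(t-s)\langle\eta,e^{-sK}\eta\rangle\,ds.
\end{align*}
Multiply by $(-1)^{|D|}e^{-r_Dt}$ and sum over $D$. By inclusion--exclusion, the left side gives $\Pbb(C_U\le t)$ and the term $1-\pi(D)$ gives $\Pbb(M_U\le t)$. In the remaining terms, expand $\psi$ and $\eta$ and use
\[
 e^{-r_Dt}\langle f,e^{-sK}g\rangle=e^{-r_D(t-s)}\,\E[f(X_0)g(X_s);D\subseteq A_s].
\]
Summation over $D\supseteq J$ produces \eqref{eq:bracket}.
\end{proof}

\subsection{The last state}

\begin{proposition}[Last-state inequality]\label{prop:last}
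Condition on the order $u_1,\ldots,u_n$ in which the states are first visited. The conditional variance of $C$ is at least $\theta_{u_n}^{-2}\ge h_{u_n}^2$.
\end{proposition}

\begin{proof}
Let $L^{(k)}$ be the principal submatrix of $L$ on $S_k=\{u_1,\ldots,u_k\}$, and let $G_k=(s+L^{(k)})^{-1}$ for $s\ge0$. The strong Markov property gives
\[
 \E[e^{-sC};\text{order }u_1,\ldots,u_n]
 =\pi_{u_1}\prod_{k=1}^N\sum_{z\in S_k}G_k(u_k,z)P(z,u_{k+1}).
\]
By block inversion, the $k$th factor equals $G_k(u_k,u_k)c_k(s)$, where
\[
 c_k(s)=P(u_k,u_{k+1})+\sum_{z',z\in S_{k-1}}P(u_k,z')G_{k-1}(z',z)P(z,u_{k+1}).
\]
Each $c_k$ is the Laplace transform of a finite positive measure. By Cramer's rule,
\[
 \prod_{k=1}^NG_k(u_k,u_k)=\frac1{\det(s+L^{(N)})}.
\]
The eigenvalues of $L^{(N)}$ are positive, and the least is $\theta_{u_n}$. The conditional law of $C$ therefore has an exponential convolution factor of rate $\theta_{u_n}$.
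\end{proof}

\section{Independent clocks}

Let $\Xi_k$ denote the maximum of $k$ independent standard exponentials. It has mean $H_k$ and variance $H_k^{(2)}$. The following comparison is known~\cite{DKR,KX}; we include a short proof.

\begin{lemma}\label{lem:star}
Let $Y$ be the maximum of $k$ independent exponentials whose rates have average $\bar r$. There is an increasing function $\chi$ with $\chi'\le\bar r$ such that $\chi(Y)$ has the law of $\Xi_k$. Moreover
\[
 \Var Y\ge\frac{H_k^{(2)}}{H_k^2}(\E Y)^2.
\]
\end{lemma}

\begin{proof}
Let the rates be $\lambda_1,\ldots,\lambda_k$. Put $\varphi(s)=-\log(1-e^{-s})$ and $\alpha(s)=-s\varphi'(s)$, and define $\chi$ by $k\varphi(\chi(t))=\sum_i\varphi(\lambda_it)$. Then $\chi(Y)$ has the required law. Since $\varphi$ is convex and decreasing, $\chi(t)\le\bar rt$.

The derivative $d\alpha/d\varphi=s/(1-e^{-s})-1$ increases with $s$, so $\alpha$ is a concave function of $\varphi$. Differentiating the definition of $\chi$ and applying Jensen's inequality gives
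\[
 k\,\frac{t\chi'}{\chi}\,\alpha(\chi)=\sum_i\alpha(\lambda_it)\le k\alpha(\chi).
\]
Thus $\chi'\le\chi/t\le\bar r$, and $Y$ has the law of $\Xi_k\,g(\Xi_k)$ for a nondecreasing function $g$. Let $\E^*$ refer to the size-biased law of $\Xi_k$. Chebyshev's association inequality gives
\[
 \E Y^2=H_k\,\E^*[\Xi_kg^2]\ge\E\Xi_k^2\,(\E^*g)^2=\E\Xi_k^2\,(\E Y/H_k)^2.\qedhere
\]
\end{proof}

From now on $n$ is large and $\Lambda=\log n$. Define
\[
 \mathcal O=\{v:\rho_v\le-10/\Lambda\},\qquad
 \Delta=d+\min\Bigl\{1,\sum_{v\in\mathcal O}e^{-r_vN\Lambda}\Bigr\},\qquad
 \Gamma=\E M-NH_N.
\]
All approximation errors will be measured against $\Delta$. The second term of $\Delta$ accounts for rare states, which may be much more likely than average to be visited last.

\begin{lemma}[Excess of the independent model]\label{lem:excess}
We have $\Gamma\ge NH_Nd$, and $\Gamma\ge cn\Lambda^{-2}\Delta$ for an absolute constant $c>0$. Furthermore,
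\begin{equation}\label{eq:Mvar}
 \Var M-\E M\ge\sigma_n^2+\bigl(2\zeta(2)-o(1)\bigr)\frac N{H_N}\,\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be the index maximizing $E_v$ over $v\ne X_0$. Given $X_0$, it is uniform and independent of $E_j$. Put $M'=E_j/r_j\le M$. Then
\[
 \E M'=\frac{H_N}N\sum_v\frac{1-\pi_v}{r_v}=NH_N(1+d).
\]
This proves the first bound, and also the second when $d\ge\Lambda^{-3}$.

Suppose that $d<\Lambda^{-3}$. Then all $\pi_v\le1/2$, and at most $4N/\Lambda$ states have $|\rho_v|>1/\Lambda$. Given $X_0$, the event
\[
 |\rho_j|\le1/\Lambda,\qquad \Lambda\le E_j\le\Lambda+1
\]
therefore has probability bounded below by a positive constant. On this event, $j\notin\mathcal O$ and $M'\le N(\Lambda+3)$.

Condition further on $j$ and $E_j$. The other clocks are then independent exponentials conditioned to be smaller than $E_j$. For $v\in\mathcal O\setminus\{X_0\}$ we have $r_vN(\Lambda+4)\le\Lambda-6$. Hence $E_v/r_v>N(\Lambda+4)$ with conditional probability at least
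\[
 e^{-r_vN(\Lambda+4)}-e^{-\Lambda}\ge\tfrac12e^{-4}e^{-r_vN\Lambda}.
\]
With probability at least $1/2$, removing $X_0$ from $\mathcal O$ preserves the largest term of the sum defining $\Delta$, and hence at least half of that sum. Thus $\Pbb(M-M'\ge N)\ge c(\Delta-d)$, which proves the second bound.

Finally, apply Lemma~\ref{lem:star} conditionally on $X_0$ and use Jensen's inequality. This gives $\Var M\ge H_N^{(2)}H_N^{-2}(\E M)^2$. Substituting $\E M=NH_N+\Gamma$ yields \eqref{eq:Mvar}.
\end{proof}

\section{Terminal defects: a relative estimate}\label{sec:relative}

In this section we take $\gamma=\Lambda^{-1/4}$ and assume that
\begin{equation}\label{eq:standing}
 \text{the spectral gap is at least }\gamma,\qquad \Var T\le2n^2.
\end{equation}
We write $a\lesssim b$ if $a\le\Lambda^{K_0}b$ for an absolute constant $K_0$.

\subsection{Preliminary reductions}

\begin{lemma}\label{lem:apriori}
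We have $\Var C\le3n^2$, $\max_vh_v\le\E C\le8n\Lambda$, $\min_v\pi_v\ge n^{-2}$, and $\Delta\lesssim1$. At most $\sqrt n$ states satisfy $h_v>n\Lambda^{0.4}$.
\end{lemma}

\begin{proof}
Put $\sigma^2=\Var C$, so that $\sigma^2\le2n^2+\E C$. By Proposition~\ref{prop:last}, the last state has $h_v\le2\sigma$ with probability at least $3/4$. By Lemma~\ref{lem:hit}(c), all such states are visited by time $2(2\sigma+1/\gamma)\Lambda$, except with probability at most $1/n$. The mean exceeds the median by at most $\sigma$, so
\[
 \E C\le(4\sigma+2/\gamma)\Lambda+\sigma.
\]
These inequalities force $\E C\le n^2$, then $\sigma^2\le3n^2$, and then $\E C\le8n\Lambda$. The bounds on $\pi_v$ and $\Delta$ follow from $\pi_v\ge(1-\pi_v)^2/h_v$ and $d=N^{-2}\sum_vh_v-1$.

Suppose that more than $\sqrt n$ states have $h_v\in(n\Lambda^{0.4},8n\Lambda]$. By pigeonholing, they contain a set $J$ with $|J|\ge n^{1/3}+1$ on which $h_v$ varies by a factor at most $1+\gamma/2$. For distinct $u,v\in J$, Lemma~\ref{lem:hit}(b) gives
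\[
 \E_u\tau_v=\tfrac12\bigl(h_u+h_v-2Z(u,v)\bigr)+\tfrac12(h_v-h_u)\ge\tfrac14\gamma n\Lambda^{0.4}.
\]
Matthews' inequality~\cite{Matthews}, in the form given in~\cite[Chapter~6]{AF}, states that $\E C\ge H_{|J|-1}\min_{u\ne v\in J}\E_u\tau_v$. Hence $\E C\ge n\Lambda^{1.15}/12$, a contradiction.
\end{proof}

Fix $\bar h\in\{n\Lambda^{0.4},n\Lambda^{0.7}\}$, and set
\[
 W=\{v:h_v\le\bar h\},\qquad
 U=\{v\in W:r_v\le\Lambda^2/n\},\qquad
 \eps=\exp\Bigl(-\frac{n\Lambda}{2\bar h}\Bigr).
\]
Note that $\eps\ge n^{-1/2}$. For $v\in U$, the inequalities $\gamma\pi_v\le r_v\le\pi_v/(1-\pi_v)$ show that
\begin{equation}\label{eq:regular}
 1/n\lesssim r_v,\ \pi_v,\ 1/h_v\lesssim1/n,\qquad
 |r_v-1/h_v|\lesssim n^{-2}.
\end{equation}

Each $v\in W\setminus U$ has $\pi_v,r_v,\theta_v\ge\Lambda^2/(2n)$. If there are $k$ such states, then $k\le2n/\Lambda^2$, $\pi(U)\le1-k/n$, and $|U|\ge n-k-\sqrt n$. Consequently
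\begin{equation}\label{eq:meanrate}
 \frac{r_U}{|U|-1}\le r^+:=\frac{1+n^{-1/3}}n.
\end{equation}

Every $v\notin U$ has $|\rho_v|\ge1/2$, and hence $\rho_v^2/(1+\rho_v)\ge(1+\rho_v)/9\ge\gamma N\pi_v/9$. Together with Lemma~\ref{lem:corrector} and \eqref{eq:regular}, this gives
\begin{equation}\label{eq:outside}
 \pi(V\setminus U)\lesssim d,\qquad \sum_{v\in U}\rho_v^2\lesssim nd.
\end{equation}

Write $q_v=e^{-r_vt}$ and $q_J=\prod_{v\in J}q_v$. Let $t_0$ be the time at which the defect mass $\sum_{v\in U}q_v$ equals $\Lambda^2$. By Jensen's inequality, \eqref{eq:meanrate}, and the bound $r_v\ge1/(2\bar h)$,
\begin{equation}\label{eq:t0}
 n(\Lambda-3\log\Lambda)\le t_0\le n\Lambda^3.
\end{equation}

\subsection{The estimate}

\begin{proposition}[Relative defect estimate]\label{prop:relative}
For $t_0\le t\le n\Lambda^3$,
\[
 \bigl|\Pbb(C_U\le t)-\Pbb(M_U\le t)\bigr|\lesssim\eps^{\gamma/4}\Delta.
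\]
\end{proposition}

\begin{proof}
We estimate the terms of Proposition~\ref{prop:identity}. All sums over states are over $U$. In the given range of $t$, we have $\sum_vq_v\le\Lambda^2$, $q_v\le2\eps$, and $q_v=(1+o(1))e^{-t/h_v}$.

\emph{Step 1: weighted energy bounds.}
By \eqref{eq:t0}, $q_v\lesssim1/n$ for $v\notin\mathcal O$, and $q_v\lesssim e^{-r_vN\Lambda}$ for $v\in\mathcal O$. Hence
\begin{equation}\label{eq:weighted}
 \sum_{v\in\mathcal O}q_v\lesssim\Delta,\qquad
 \sum_vq_vb_v\lesssim\Delta+\frac1n\sum_vb_v\quad\text{whenever }0\le b_v\lesssim1.
\end{equation}
Put $\delta_v=n\ell_v\lesssim1$ and $z_{vu}=|\psi_v(u)|+\|\psi_v\|$. By \eqref{eq:energy} and \eqref{eq:regular}, $\sum_uz_{vu}^2\lesssim\delta_v$. By \eqref{eq:Zrow} and the formula $\psi_v(u)=\pi_v+r_vZ(u,v)$ for $u\ne v$, we also have $\sum_vz_{vu}^2\lesssim1$. Two applications of \eqref{eq:weighted} give
\begin{equation}\label{eq:sums}
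 \sum_vq_v\delta_v\lesssim\Delta,\qquad
 \sum_{u,v}(q_u+q_v)z_{vu}^2\lesssim\Delta.
\end{equation}
In addition, $\sum_{x\in V}\pi_xP(x,u)=\pi_u$ implies that
\begin{equation}\label{eq:norms}
 \|\psi_v\|_1\le z_{vv},\qquad
 \|\eta_{vu}\|_1\lesssim z_{vu}/n,\qquad
 \|\eta_{vu}\|\lesssim z_{vu}/\sqrt n.
\end{equation}

\emph{Step 2: joint survival of marked states.}
For $J\subseteq U$ with $1\le|J|\le4$, put $Q_J=e^{-t/h_J}+q_J$. Lemma~\ref{lem:hit}(a),(c) gives $h_J\gtrsim n$ and $t\theta_J\ge t/h_J-o(1)$. Therefore
\begin{equation}\label{eq:survive}
 e^{-\theta_Js-r_J(t-s)}\lesssim Q_J\qquad(0\le s\le t).
\end{equation}
We claim that, for $|J|\le3$ and $u\ne v$,
\begin{equation}\label{eq:Q}
 \sum_wq_{J\cup\{w\}}\lesssim q_J,\qquad
 \sum_wQ_{J\cup\{w\}}\lesssim Q_J,\qquad
 Q_{\{u,v\}}\lesssim\eps^{\gamma/4}(q_u+q_v).
\end{equation}
The first bound is immediate. For the second, put $a=1/h_J$ and $b=1/h_w$, and test Lemma~\ref{lem:hit}(a) with the mixture of $\nu_J$ and the point mass at $w$ in proportions $a:b$. This gives
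\[
 \frac1{h_{J\cup\{w\}}}\ge\frac{(a+b)^2}{a+b+2ab|Z(\nu_J,w)|}\ge a+b-2ab|Z(\nu_J,w)|.
\]
Now $tab\lesssim1/n$, while $\sum_wZ(\nu_J,w)^2\lesssim n^2$ by \eqref{eq:Zrow}. So the number of $w$ with $tab|Z(\nu_J,w)|>1$ is $\lesssim1$. For these $w$, use $h_{J\cup\{w\}}\le h_J$. For all other $w$, we have $e^{-t/h_{J\cup\{w\}}}\lesssim e^{-t/h_J}q_w$. This proves the second bound.

For the third, suppose that $h_u\le h_v$. Testing with the uniform measure on $\{u,v\}$ and using Lemma~\ref{lem:hit}(b) gives $h_{\{u,v\}}\le(1-\gamma/4)h_v$. Hence $e^{-t/h_{\{u,v\}}}\lesssim\eps^{\gamma/4}q_v$. Also $q_uq_v\le2\eps q_v$.

\emph{Step 3: the long-time part of $R$.}
Let $s_0=2\Lambda/\gamma$. Since $\min_x\pi_x\ge n^{-2}$, we have $\Pbb_x(X_{s_0}=x)/\pi_x\le2$ for every $x\in V$. Thus $e^{-s_0L/2}$ has norm at most $\sqrt2$ from $L^1$ to $L^2$. By positivity, the same holds for $e^{-s_0L_J/2}$. For $s\ge s_0$, discard the product in \eqref{eq:bracket} and use \eqref{eq:survive} to obtain
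\[
 |[f,g]_s|\le2e^{-r_J(t-s)-\theta_J(s-s_0)}\|f\|_1\|g\|_1
 \lesssim Q_J\|f\|_1\|g\|_1.
\]
By \eqref{eq:norms}, \eqref{eq:Q} and \eqref{eq:sums}, the contribution to $R$ from $s\ge s_0$ is
\[
 \lesssim\sum_{v,u,v',u'}z_{vu}z_{v'u'}Q_{\{v,u,v',u'\}}
 \lesssim\sum_{v,u}z_{vu}^2Q_{\{v,u\}}
 \lesssim\eps^{\gamma/4}\Delta+\frac\Delta n.
\]
Here the term $\Delta/n$ comes from $u=v$.

\emph{Step 4: the short-time part of $R$.}
For $0\le s\le s_0$, we have $|[f,g]_s|\lesssim q_J\|f\|\,\|g\|$. By \eqref{eq:sums}, \eqref{eq:norms} and $\eta_{vv}=-r_v\psi_v$,
\[
 I_1:=\sum_vq_v\|\psi_v\|^2\lesssim\frac\Delta n,\qquad
 I_2:=\sum_{v,u}q_{\{v,u\}}\|\eta_{vu}\|^2\lesssim\frac{\eps\Delta}n.
\]
Cauchy--Schwarz and the first bound in \eqref{eq:Q} show that the contribution to $R$ from $s\le s_0$, including the terms at $s=0$, is
\[
 \lesssim I_1+n\sqrt{I_1I_2}+nI_2\lesssim\sqrt\eps\,\Delta.
\]

\emph{Step 5: the linear term.}
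Although $S$ is linear in the correctors, the relation $\langle1,\psi_v\rangle=0$ cancels its first-order part. Appendix~\ref{app:linear} proves that $|S|\lesssim\sqrt\eps\,\Delta$.
\end{proof}

\begin{corollary}\label{cor:uniform}
Uniformly in $t\ge0$, the distribution functions of $C_W$, $M_W$ and $M_U$ differ by $\lesssim\eps^{\gamma/4}\Delta+e^{-\Lambda^2}$. If $W=V$, then
\begin{equation}\label{eq:integrated}
 \int_0^\infty(n+t)\,\bigl|\Pbb(C\le t)-\Pbb(M\le t)\bigr|\,dt
 \lesssim n^2\eps^{\gamma/4}\Delta.
\end{equation}
\end{corollary}

\begin{proof}
For $t\ge t_0$, a given state of $W\setminus U$ is still missing with probability at most $e^{-\Lambda^3/4}$, in either model. So Proposition~\ref{prop:relative} covers $t_0\le t\le n\Lambda^3$. For $t<t_0$, use monotonicity, the proposition at $t_0$, and $\Pbb(M_U\le t_0)\le e^{1-\Lambda^2}$. For $t>n\Lambda^3$, all three upper tails are at most $ne^{-t/(2\bar h)}$.

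These bounds prove the first claim. They also prove \eqref{eq:integrated} when $\Delta\ge n^{-100}$. For smaller $\Delta$, the two tail ranges need bounds proportional to $\Delta$, which are given in Appendix~\ref{app:tiny}.
\end{proof}

\section{Proof of variance extremality}

We prove \eqref{eq:main}. Since $\sigma_n^2\le\zeta(2)n^2<1.7n^2$, we may assume \eqref{eq:standing}. The argument divides according to whether some state is exceptionally hard to hit.

\subsection{Case I: all hitting times are at most $n\Lambda^{0.7}$}

Take $\bar h=n\Lambda^{0.7}$. Then $W=V$, and $\eps^{\gamma/4}=\exp(-\Lambda^{0.05}/8)$ is smaller than every power of $1/\Lambda$. From \eqref{eq:poisson}, \eqref{eq:integrated} and $\E C\le8n\Lambda$,
\[
 \bigl|\Var T-(\Var M-\E M)\bigr|\lesssim n^2\eps^{\gamma/4}\Delta.
\]
Lemma~\ref{lem:excess} gives $\Gamma\ge cn\Lambda^{-2}\Delta$, so this error is at most $o(1)\,N\Gamma/H_N$. By the other two conclusions of that lemma,
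\[
 \Var T-\sigma_n^2\ge\bigl(2\zeta(2)-o(1)\bigr)\frac N{H_N}\,\Gamma
 \ge\bigl(2\zeta(2)-o(1)\bigr)N^2d.
\]
Since $N^2d=\sum_vh_v-N^2$, this proves \eqref{eq:main} in Case I.

\subsection{Case II: some state $v_*$ has $h_{v_*}>n\Lambda^{0.7}$}

Take $\bar h=n\Lambda^{0.4}$, so that $\eps=\exp(-\Lambda^{0.6}/2)$ and $\eps^{\gamma/4}=\exp(-\Lambda^{0.35}/8)$. Let $p$ be the probability that the last state visited lies outside $W$.

We first bound $p$ from below. Corollary~\ref{cor:uniform} gives $\Pbb(C\le t_0)=o(1)$, whereas $\Pbb(C\le10n\Lambda)\ge1/2$ by Lemma~\ref{lem:apriori}. Hence $t_0\le10n\Lambda$. The defect mass of $U$ decays at rate at least $1/(2\bar h)$, so a union bound gives $\Pbb(C_W>11n\Lambda)\lesssim\eps$. By Lemma~\ref{lem:hit}(c),
\begin{equation}\label{eq:p}
 p\ge\Pbb(\tau_{v_*}>11n\Lambda)-\Pbb(C_W>11n\Lambda)
 \ge\exp(-12\Lambda^{0.3}).
\end{equation}

Put $\mu=\E C$ and $\beta=n\Lambda^{0.35}$. If the last state lies in $W$, then $C=C_W$. On the complementary event we use Proposition~\ref{prop:last}. It follows that
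\begin{equation}\label{eq:split}
 \Var C\ge\E\min\{(C_W-\mu)^2,\beta^2\}+p(\bar h^2-\beta^2).
\end{equation}
The truncated square has total variation at most $2\beta^2$. By Corollary~\ref{cor:uniform}, replacing $C_W$ by $M_U$ in \eqref{eq:split} therefore costs at most $n^2\exp(-\Lambda^{0.34})$.

Given $X_0$, the variable $M_U$ is a maximum of $k\ge n/2$ independent exponentials. By \eqref{eq:meanrate}, their average rate is at most $r^+$. Lemma~\ref{lem:star} gives $|M_U-\mu|\ge|\chi(M_U)-\chi(\mu)|/r^+$, where $\chi(M_U)$ has the law of $\Xi_k$.

We have $\Pbb(|\Xi_k-\log k|>x)\le2e^{-x}$. Consequently, for large $y$,
\[
 \inf_b\E\min\{(\Xi_k-b)^2,y^2\}\ge H_k^{(2)}-O(e^{-y/4}).
\]
Indeed, if $|b-\log k|\le y/2$, the truncation costs $O(e^{-y/4})$; otherwise the expectation exceeds $2$. Taking $y=\beta r^+$, we find that
\[
 \E\min\{(M_U-\mu)^2,\beta^2\}\ge\zeta(2)n^2-n^2\exp(-\Lambda^{0.34}).
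\]
Combine this with \eqref{eq:p}, \eqref{eq:split}, $\bar h^2-\beta^2\ge n^2$, and $\E C\le8n\Lambda$. The result is
\[
 \Var T\ge\zeta(2)n^2+\tfrac12n^2\exp(-12\Lambda^{0.3}),
\]
which implies \eqref{eq:main} in Case II.

\subsection{Equality and sharpness}

Lemma~\ref{lem:corrector} shows that the right side of \eqref{eq:main} is positive unless $P=P_*$. For $P_*$, the time $T$ is a sum of independent geometric variables with success probabilities $k/N$, $1\le k\le N$, so its variance is $\sigma_n^2$.

For $P=(1-a)P_*+aI$, formula \eqref{eq:poisson} gives
\[
 \Var T=\frac{N^2H_N^{(2)}}{(1-a)^2}-\frac{NH_N}{1-a},\qquad
 \sum_vh_v=\frac{N^2}{1-a}.
\]
As $a\downarrow0$, the ratio of $\Var T-\sigma_n^2$ to $\sum_vh_v-N^2$ tends to $2H_N^{(2)}-H_N/N=2\zeta(2)-o(1)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks and open problems}

The stationary start in Theorem~\ref{thm:main} is necessary. Take a complete graph on $n-1$ states and join a new state to all of them by edges of a common tiny weight. The gap stays bounded below. Started from the new state, the cover time has variance tending to $\sigma_{n-1}^2<\sigma_n^2$ as the weight tends to zero.

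The gap is used to decouple the two ends of the path in Step~3, to control the correctors, and to prevent the last unvisited states from forming clusters in Step~2. The following questions remain.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Remove the gap assumption. Propositions~\ref{prop:identity} and~\ref{prop:last} do not need it, but clustered defects call for a different comparison model.
\item Decide whether the inequality holds for every $n$. We have not attempted to compute $n_0$.
\item Treat the time needed to visit every state $m$ times. For $m\ge2$, the visit counts of the Poissonized walk on the complete graph are no longer independent Poisson processes.
\end{enumerate}

\appendix

\section{The linear term}\label{app:linear}

We keep the notation of the proof of Proposition~\ref{prop:relative}, except that unrestricted sums now range over $V$. Put $o_v=q_v/(1-q_v)\le2q_v$ for $v\in U$, and $o_v=0$ for $v\notin U$. Let
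\[
 a_x=\pi_x(1+o_x),\qquad b_u=r_uo_u,\qquad F_0=\prod_{w\in U}(1-q_w)\le1.
\]
Evaluating \eqref{eq:bracket} at $s=0$ gives
\[
 S=tF_0\sum_vo_v\Bigl\{\sum_{u\ne v}o_u\sum_{x\ne u,v}a_x\eta_{vu}(x)+r_v\sum_xa_x\psi_v(x)\Bigr\}.
\]
For $x\ne u$ we have $\eta_{vu}(x)=\xi_u(x)\psi_v(u)+r_u(\psi_v(u)-\psi_v(x))$. The expression in braces is therefore $S_v'+S_v''$, where
\begin{align*}
 S_v'&=\sum_{u\ne v}o_u\psi_v(u)\sum_{x\ne u,v}a_x\xi_u(x),\\
 S_v''&=\Bigl(\sum_{x\ne v}a_x\Bigr)\sum_ub_u\psi_v(u)
 +\Bigl(r_v-\sum_{u\ne v}b_u\Bigr)\sum_xa_x\psi_v(x).
\end{align*}

\emph{The terms $S_v'$.}
For distinct $u,v\in U$, \eqref{eq:energy} and $\sum_x\pi_xo_x^2\lesssim1/n$ give
\[
 \Bigl|\sum_{x\ne u,v}a_x\xi_u(x)\Bigr|
 \le\ell_u+\Bigl(2\ell_u\sum_x\pi_xo_x^2\Bigr)^{1/2}+2\pi_v|\xi_u(v)|
 \lesssim\frac{\sqrt{\delta_u}+|\xi_u(v)|}n.
\]
Also $\sum_{v\in U\setminus\{u\}}\xi_u(v)^2\lesssim\delta_u$. By Cauchy--Schwarz and \eqref{eq:sums},
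\[
 t\sum_vo_v|S_v'|
 \lesssim\Bigl(\sum_{u\ne v}o_uo_v\psi_v(u)^2\Bigr)^{1/2}
 \Bigl(\sum_{u\ne v}o_uo_v\bigl(\delta_u+\xi_u(v)^2\bigr)\Bigr)^{1/2}
 \lesssim\sqrt\eps\,\Delta.
\]

\emph{The terms $S_v''$.}
Put $\hat q=e^{-t/N}\lesssim1/n$, $\hat o=\hat q/(1-\hat q)$, and $\kappa=n\hat o/N$. For $u\in U\setminus\mathcal O$, the mean value theorem gives $|q_u-\hat q|\lesssim|\rho_u|/n$. For $u\in U\cap\mathcal O$, we have $(q_u-\hat q)^2\le2\eps q_u$. Thus \eqref{eq:outside} and \eqref{eq:weighted} imply
\[
 \sum_{u\in U}(o_u-\hat o)^2\lesssim\eps\Delta.
\]
Since $\pi_u=(r_u+\ell_u)/(1+r_u)$, we have
\begin{equation}\label{eq:pi}
 |n\pi_u-1|\le2|\rho_u|+\delta_u.
\end{equation}
Moreover,
\[
 b_u-\kappa\pi_u=r_u(o_u-\hat o)+\frac{\hat o}N\bigl(\rho_u-(n\pi_u-1)\bigr)\qquad(u\in U).
\]
Use these formulas on $U$, together with $\sum_{u\in U}(\rho_u^2+\delta_u^2)\lesssim nd$. Off $U$, use $o_u=b_u=0$ and $\pi(V\setminus U)\lesssim d$. We obtain
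\[
 \sum_u\frac{(b_u-\kappa\pi_u)^2}{\pi_u}+\sum_u\pi_u(o_u-\hat o)^2\lesssim\frac{\eps\Delta}n.
\]
Because $\langle1,\psi_v\rangle=0$, in the two sums against $\psi_v$ defining $S_v''$ we may replace $b_u$ by $b_u-\kappa\pi_u$ and $a_x$ by $\pi_x(o_x-\hat o)$. The two prefactors are $\lesssim1$. Hence $|S_v''|\lesssim\|\psi_v\|\sqrt{\eps\Delta/n}$.

Finally, Cauchy--Schwarz and \eqref{eq:sums} give $\sum_vo_v\|\psi_v\|\lesssim\sqrt{\Delta/n}$. Therefore $t\sum_vo_v|S_v''|\lesssim\sqrt\eps\,\Delta$, which completes the proof that $|S|\lesssim\sqrt\eps\,\Delta$.

\section{Tails for very small perturbations}\label{app:tiny}

We prove \eqref{eq:integrated} when $\Delta<n^{-100}$. By \eqref{eq:outside} and $\min_v\pi_v\ge n^{-2}$, we have $U=V$. By \eqref{eq:energy}, \eqref{eq:outside} and \eqref{eq:pi}, each of
\[
 |\rho_v|,\qquad |n\pi_v-1|,\qquad |\psi_v(x)|,\qquad |\eta_{vu}(x)|,\qquad |P(x,v)-1/N|\quad(x\ne v)
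\]
is at most $n\sqrt d$. In particular, all rates $r_v$ and all off-diagonal entries of $P$ are at most $r^\sharp=(1+n^{-10})/N$. Define
\[
 \omega(t)=e^{-\Lambda^2/2}\quad(t\le t_0),\qquad
 \omega(t)=e^{-t/(2n)}\quad(t\ge n\Lambda^3).
\]
We show that $|R|+|S|\le(n+t)^{O(1)}d\,\omega(t)$ on these two ranges.

For $t\le t_0$, each unvisited state is entered at rate at most $r^\sharp$. We can therefore couple $A_s$ to contain a set that retains each $v\ne X_0$ independently with probability $e^{-r^\sharp s}$. The expectation of the product in \eqref{eq:bracket} is then at most
\[
 (1-e^{-r^\sharp t})^{n-5}\le\omega(t).
\]
For $t\ge n\Lambda^3$, we have $e^{-r_J(t-s)}\Pbb(J\subseteq A_s)\le\omega(t)$. In either range, each bracket in $R$ is at most $n^2d\,\omega(t)$ in absolute value. This gives the bound on $R$.

Next write $S=t\sum_{u\ne v}\psi_v(u)c_{vu}$. By \eqref{eq:bracket}, each $c_{vu}$ is a signed sum of $O(n)$ products. Each product consists of an entry of $\pi$, an off-diagonal entry of $P$ or a rate, one or two factors $q_w$, and at least $n-3$ factors $1-q_w$. For $P_*$, symmetry makes all the $c_{vu}$ equal to a common value $c_*$.

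Interpolate the parameters linearly between their values for $P_*$ and for $P$. After differentiation, each product still contains a factor $q_w$ and at least $n-4$ factors $1-q_w$. The mean value theorem therefore gives
\[
 |c_{vu}-c_*n\pi_u|\le(n+t)^{O(1)}\sqrt d\,\omega(t).
\]
Since $\sum_u\pi_u\psi_v(u)=0$, the bound on $S$ follows.

The two tail ranges thus contribute $O(d)$ to the integral in \eqref{eq:integrated}. Proposition~\ref{prop:relative} covers the remaining range.

\end{document}
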